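\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Ost}{O^*}
\newcommand{\eps}{\varepsilon}

\title{Dynamic Connectivity in the Plane:\\ Below the Subgraph Connectivity Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dynamic geometric connectivity, $n$ objects are inserted and deleted, and a query asks whether two of them are connected in the intersection graph. Since 2008, the best update time for axis-parallel boxes has been $\Ot(n^{2/3})$, inherited from connectivity under vertex updates in general graphs. From dimension three on, the exponent $2/3$ is conditionally optimal for combinatorial algorithms. We show that it can be beaten in the plane, even for objects of arbitrary orientation.

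\smallskip
For {\bf axis-parallel rectangles}, we support updates and queries in $O(n^{1/2+\eps})$ time.

\smallskip
For {\bf arbitrary line segments}, we support updates in $O(n^{3/5+\eps})$ time and queries in $O(n^{2/5+\eps})$ time. The previous update exponent was $9/10$ [Chan, P\v{a}tra\c{s}cu and Roditty, FOCS'08].

\smallskip
The update bounds are expected and amortized, and no matrix multiplication is used. Both results rest on a data structure that treats disjoint polygons of arbitrary complexity as if each had constant size.
\end{abstract}

\section{Introduction}

\subsection{Dynamic Geometry}

Take a changing set of line segments in the plane, and ask whether one can walk along them from one given segment to another. A single update may alter linearly many edges of the intersection graph, so any sublinear solution has to keep that graph implicit.

\paragraph{The subgraph connectivity barrier.}
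The fastest known general solutions pass through {\em subgraph connectivity}, in which the vertices of a graph with $m$ edges are switched on and off. Chan~\cite{chan06} introduced this route. Chan, P\v{a}tra\c{s}cu and Roditty~\cite{cpr} solved the graph problem with $\Ot(m^{2/3})$ update time.\footnote{$\Ot$ suppresses polylogarithmic factors, and $\Ost$ suppresses a factor $n^\eps$, where $\eps>0$ is any fixed constant.} They deduced update times of $\Ot(n^{2/3})$ for axis-parallel boxes and $\Ost(n^{9/10})$ for arbitrary segments in the plane, and asked for the best bounds for specific planar shapes.

This route is now known to be blocked. Under the combinatorial 4-clique hypothesis, Jin and Xu~\cite{jinxu} rule out combinatorial algorithms for subgraph connectivity with polynomial preprocessing, $O(m^{2/3-\eps})$ update time and $O(m^{1-\eps})$ query time. Axis-parallel segments in three dimensions can simulate any graph~\cite{chan06}, so the same barrier holds for them. To our knowledge, no published result goes below it for rectangles or segments in the plane either.

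\paragraph{Our results.}
We go below the barrier in both cases. In the table, $n^\eps$ factors are omitted.

\begin{center}
\begin{tabular}{l|cc|cc}
 & \multicolumn{2}{c|}{previous fastest updates \cite{cpr}} & \multicolumn{2}{c}{this paper}\\
 & update & query & update & query\\ \hline
axis-parallel rectangles & $n^{2/3}$ & $n^{1/3}$ & $n^{1/2}$ & $n^{1/2}$\\
arbitrary segments & $n^{9/10}$ & $n^{1/5}$ & $n^{3/5}$ & $n^{2/5}$
\end{tabular}
\end{center}

More generally, we obtain update time $\Ost(n/S)$ and query time $\Ost(S)$, for every $S\le n^{1/2}$ in the case of rectangles (Theorem~\ref{rect}) and every $S\le n^{2/5}$ in the case of segments (Theorem~\ref{seg}). Under the hypothesis above, {\em arbitrary\/} segments in the plane are therefore polynomially easier for combinatorial algorithms than {\em axis-parallel\/} segments in space. We do not prove that the new exponents are optimal.

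\subsection{What Planarity Buys}

Suppose we know the components formed by the old objects, and two new objects $a,b$ arrive. Does some old component touch both? In a general graph this is a set disjointness query. The method of~\cite{cpr} prepares for it by listing pairs of neighbors of each small component. A component of size $s$ then costs $s^2$, and this is where the exponent $2/3$ comes from.

We avoid the pairs. Range searching writes the objects touching $a$ as a union of a few canonical subsets. For each canonical subset, we store the {\em entire components\/} of its members in a structure that can be searched with $b$. This seems to cost $s^2$ again, because a component of size $s$ occurs in about $s$ canonical subsets. However, components are disjoint connected regions of the plane. We show that such a region, once preprocessed on its own, can be added to a search structure in $\Ost(1)$ time, however intricate its shape (Theorem~\ref{search}).

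\paragraph{Conventions.}
We work on a real RAM and assume general position. For rectangles this is enforced by expanding them by distinct infinitesimal amounts. Answers are always correct, and randomness affects only the running time. Since the answers reveal nothing about the random choices, the updates may depend on earlier answers. We restart the data structure whenever the number of objects changes by a constant factor or $n$ updates have passed, so $n$ can be regarded as fixed.

\section{Related Work}

\paragraph{Graphs.}
Connectivity and minimum spanning forests can be maintained under edge updates in polylogarithmic amortized time~\cite{hlt}; we use both results. Frigioni and Italiano~\cite{fi} handle vertex updates in planar graphs in polylogarithmic time. Their result does not apply here, because intersection graphs of segments contain large bicliques.

\paragraph{Geometry.}
Afshani and Chan~\cite{ac} and Chan and Huang~\cite{ch} also exploit the disjointness of components in the plane, by bounding the number of ways in which components can meet a few new objects. They achieve constant query time and handle global queries, which we do not. The update times in~\cite{ch} are $\Ot(n^{4/5})$ for axis-parallel segments and $\Ost(n^{20/21})$ for arbitrary segments. For disks and squares there are also bounds in terms of the ratio of the object sizes~\cite{disks,squares}.

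\paragraph{Techniques.}
Periodic rebuilding, the distinction between small and large components, and charging a split to its smaller side are taken from~\cite{chan06,cpr}, as is Lemma~\ref{block}. Cutting a polygon into cells with few boundary chains by means of ray shooting follows Chazelle~\cite{chazelle}; it was combined with random sampling by Amato, Goodrich and Ramos~\cite{agr}. Storing convex hulls along paths of a decomposition goes back to Chazelle and Guibas~\cite{cg}. Setting aside objects that occur in too many conflict lists is an idea of Agarwal and Matou\v{s}ek~\cite{am} and Chan~\cite{chan10}.

\section{Searching Disjoint Polygons in $\Ost(1)$ Time}\label{sec:search}

In this section, ``vertical'' refers to a fixed generic direction. A polygon is a solid simple polygon with $n^{O(1)}$ vertices, and it {\em meets\/} a set if its interior does.

\begin{theorem}\label{search}
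A polygon with $s$ vertices can be {\em prepared\/} in $\Ot(s)$ time so that the following holds. Given any line $\ell$, we can maintain a set of at most $n$ pairwise disjoint prepared polygons, each of which meets $\ell$, under insertions and deletions in $\Ost(1)$ expected amortized time. A query decides in $\Ost(1)$ time whether a given segment meets any of them.
\end{theorem}

We call $\ell$ the {\em ground}. The preparation does not depend on the ground, so one prepared polygon can serve in many sets.

\subsection{Preparing one polygon}

A heavy-path decomposition, with a balanced tree on each heavy path, gives any $m$-node forest a family of {\em canonical paths\/} of total length $O(m\log m)$. Every path splits into $O(\log^2 m)$ canonical paths. For a polygon $\gamma$ we compute the following.

\begin{enumerate}
\item[(P1)] Structures for point containment and for ray shooting in the exterior of $\gamma$, with logarithmic query time~\cite{hs}. They also test whether a segment meets $\gamma$.

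\item[(P2)] The vertical decomposition of the exterior of $\gamma$. Its vertical sides are the {\em own chords\/} of $\gamma$, and we count all their endpoints as vertices of $\gamma$. An own chord with both ends on $\gamma$ is the {\em lid\/} of a bounded {\em pocket}. The pockets form a forest under inclusion, which we preprocess for ancestor queries.

\item[(P3)] Hulls along paths. The trapezoids of (P2) within the $x$-range of $\gamma$ form a forest under adjacency. For each $x$-monotone canonical path of this forest, we store the upper hull of its bottom edges and the lower hull of its top edges.
\end{enumerate}

Suppose a segment avoids $\gamma$, and the downward rays from its endpoints first hit $\gamma$ at $u$ and $u'$. The segment then follows the forest path between the trapezoids above $u$ and $u'$. Hence, knowing only $u$ and $u'$, we can use (P3) to describe the upper hull of the part of $\gamma$ directly below the segment by $O(\log^2 n)$ stored convex chains. The same holds for the part above the segment.

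\subsection{Guarding a sample}

Let $A$ be a set of polygons as in Theorem~\ref{search}, and let $R\subseteq A$ have $K\ge2$ members. Call a computation {\em quick\/} if it takes $K^{O(1)}\log^{O(1)}n$ time.

\begin{lemma}\label{guards}
We can quickly compute $O(K\log K)$ subsets of the plane, called {\em guards}, with these properties.
\begin{enumerate}
\item[\rm (i)] No polygon of $R$ meets a guard. Whether another polygon of $A$ meets a given guard can be tested quickly.
\item[\rm (ii)] The polygons of $A$ that meet a guard form one of $n^{O(1)}$ possible subsets, and this family of subsets does not depend on $R$.
\item[\rm (iii)] Given a segment $\sigma$ that avoids $\ell$ and all polygons of $R$, we can quickly find $O(\log^2K)$ guards such that every polygon of $A$ meeting $\sigma$ meets one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Enclose everything in a huge triangle and orient $\ell$. For each $\gamma\in R$, start at the first point of $\ell$ in $\gamma$, and go backward along $\ell$ until a polygon of $R$ or the triangle is reached. Call this piece of $\ell$ a {\em slit}. A polygon reached in this way has an earlier first point, so the slits tie the polygons and the triangle into a tree.

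Removing the polygons of $R$ and the slits from the triangle therefore leaves a simply connected region $F$. Cut its boundary at the slit endpoints and the corners of the triangle into $O(K)$ {\em arcs}. An arc is straight or lies on a single polygon. By (P1), ray shooting in $F$ is quick.

\paragraph{Cells.}
The {\em chords\/} of $F$ are the maximal vertical segments in $F$ that start at vertices. They cut $F$ into trapezoids, each bounded by $O(1)$ chords; we never list them all. A chord is {\em inner\/} if both its ends are interior to the same arc, and {\em proper\/} otherwise.

Select as {\em portals\/} all chords at endpoints of arcs and, for every two distinct arcs, the first and last chord joining their interiors. Chords do not cross, so the joined pairs of arcs form an outerplanar graph, and there are $O(K)$ portals. The portals cut $F$ into {\em cells}, which form a tree under adjacency.

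If a cell contains a proper chord in its interior, then it is the region between the first and last chord joining two arcs. We call it a {\em corridor}. Otherwise every chord inside the cell is inner, and cuts off a region that contains no portal. The cell is then one trapezoid with such regions attached. In both cases it is bounded by $O(1)$ portals and parts of $O(1)$ arcs.

We locate the cell of a point by shooting a vertical ray and comparing the boundary position it hits with the portal endpoints.

\paragraph{Finding the portals.}
Consider an arc $\alpha$ on a polygon $\gamma$, and list the chords starting on $\alpha$ in boundary order. The proper ones hit the other arcs in cyclic order. So binary search finds the first and last chord to each other arc, provided we can jump from any position in the list to the next proper chord.

An inner chord on $\alpha$ is the lid of a pocket of $\gamma$ that lies in $F$ and is bounded by a part of $\alpha$. Call such a pocket {\em clear}. One ray shot tests whether a pocket is clear, and all pockets inside a clear pocket are clear. If the current chord is inner, we find the largest clear pocket containing its pocket by binary search over ancestors, and jump to the end of that pocket.

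We are now on the boundary of the trapezoid $\tau$ of (P2) just outside the lid. The next chord along $\alpha$ starts at an end of a side of $\tau$. If it is proper, we are done. If it is inner, it is the lid of a clear pocket. This pocket does not contain $\tau$, by maximality, so it hangs off $\tau$ and we jump over it. Since $\tau$ has $O(1)$ sides, after $O(1)$ jumps we reach a proper chord or the end of $\alpha$. Thus all portals are found quickly.

\paragraph{Channels and shields.}
Take a canonical path in the tree of cells. The portals $e_0,\ldots,e_m$ between its consecutive cells form a {\em channel}, if there are at least two of them. Suppose some segment in $F$ crosses all these portals, and number them from left to right.

Between $e_0$ and $e_m$, all such segments visit the same trapezoids. The bottom edges of these trapezoids form the {\em floor\/} of the channel. Within a corridor the floor lies on one arc, and within any other cell it is one edge. So (P3), followed by binary searches for common tangents, quickly gives the upper hull $U$ of the floor.

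For each $i$, let $h_i$ be a line supporting $U$ at the $x$-coordinate of $e_i$. The slopes of the $h_i$ are nonincreasing. The part of $h_i$ from $e_0$ to $e_i$ and the part from $e_i$ to $e_m$ are {\em lower shields}. {\em Upper shields\/} are defined symmetrically. We attempt this computation for every channel, and discard any resulting shield that meets a polygon of $R$. If some segment in $F$ crosses the channel, its shields are computed correctly.

\paragraph{The guards.}
The guards are the open cells, the portals, the shields, and some {\em gaps}. Whenever a portal or shield crosses $\ell$, we take as a gap the maximal interval of $\ell$ around the crossing that meets no polygon of $R$. There are $O(K\log K)$ guards in all.

For (i), a polygon outside $R$ meets a cell exactly when it meets a portal or a piece of a slit on the boundary of the cell, or lies inside the cell. The last case is detected by locating one vertex. All other guards are segments.

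For (ii), segments induce only $n^{O(1)}$ subsets of $A$. A cell is a face of the arrangement of the triangle and $O(1)$ polygons, slits and portals. Each of these is specified by $O(1)$ vertices and edges of $A$.

\paragraph{Justification of (iii).}
The segment $\sigma$ avoids the slits, so it lies in $F$ and follows the tree path between the cells of its endpoints. Split this path into $O(\log^2K)$ canonical paths, and select the first and last cell of each. It remains to handle the part of $\sigma$ in one channel, using $O(1)$ guards.

The segment $\sigma$ lies above $U$. If its slope is at least that of $h_0$, then the shield $h_0$ runs between $U$ and $\sigma$ throughout the channel. If its slope is at most that of $h_m$, the same is true of $h_m$. Otherwise its slope lies between those of $h_{j-1}$ and $h_j$ for some $j$. Then $h_{j-1}$ runs between $U$ and $\sigma$ to the left of $e_{j-1}$, and $h_j$ does so to the right of $e_j$.

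Select the one or two shields just described and, in the last case, the cell between $e_{j-1}$ and $e_j$. Do the same above $\sigma$. Also select $e_0$, $e_m$, the portals of the selected cells, and the gaps of all selected shields and portals.

Let a polygon $\pi$ meet $\sigma$ in the channel, outside the selected cells. The meeting point lies in a convex quadrilateral $Q\subseteq F$ bounded by two selected shields and two selected portals. If $\pi$ meets the boundary of $Q$, we are done. Otherwise $\pi$ lies inside $Q$, and so it meets $\ell\cap Q$. This interval meets no polygon of $R$ and ends on the boundary of $Q$. Hence it is contained in a selected gap.
\end{proof}

\subsection{Putting it together}

\begin{proof}[Proof of Theorem~\ref{search}]
Let $K=\lceil n^\delta\rceil$ for a small constant $\delta>0$.

\paragraph{The data structure.}
A node for a set $A$ of $k\le K$ polygons just lists them. If $k>K$, draw a uniform sample $R$ of size $K$ and compute its guards. The {\em conflict list\/} of a guard consists of the polygons meeting it. By (i), (ii) and a union bound, with probability at least $1/2$ every list has size $O((k/K)\log n)$. Resample until this holds.

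The lists have total size at most $ck\log^2n$ for a constant $c$. Call a polygon {\em overloaded\/} if it is in more than $2c\log^2n$ lists. At most $k/2$ polygons are overloaded. Remove them from the lists and put them in one {\em overflow child}. Make each remaining list a child as well, and recurse.

Passing to a list divides the size by at least $\sqrt K$, and passing to the overflow child halves it. A root-to-leaf path thus has $O(1/\delta)$ steps of the first kind and $O(\log n)$ of the second. At each node, a polygon goes either to $O(\log^2n)$ lists or to the overflow child. It therefore occurs in $\log^{O(1/\delta)}n$ nodes. Building the subtree of a node takes expected time $k\,n^{O(\delta)}$.

\paragraph{Queries.}
Cut the query segment at $\ell$ and treat each piece separately. At a node, test the polygons of $R$ directly. If none is met, recurse in the overflow child and in the lists of the guards given by (iii). The search visits $\log^{O(1/\delta)}n$ nodes and takes $n^{O(\delta)}$ time.

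\paragraph{Updates.}
Delete a polygon from all nodes containing it. Rebuild the subtree of a node when a member of its sample is deleted, or when the node has seen $k/(4K)$ deletions.

The order in which the polygons of a node are deleted is independent of that node's sample. Any fixed polygon is in the accepted sample with probability at most $2K/k$. Hence the first $k/(4K)$ deletions all miss the sample with probability at least $1/2$. Conditioned on no earlier hit, each of them hits the sample with probability at most $4K/k$. So rebuilding costs $n^{O(\delta)}$ per deletion, expected and amortized.

Insertions are handled by the logarithmic method~\cite{bs}. Finally, choose $\delta$ small enough in terms of $\eps$.
\end{proof}

\section{Rectangles with $\Ost(\sqrt n)$ Update Time}\label{sec:rect}

We state the tools of this section for both rectangles and segments. For rectangles, a {\em query segment\/} is axis-parallel; for segments it is arbitrary.

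\subsection{Range searching tools}

\begin{property}\label{range}
Given $n$ objects, we can build in $\Ost(nP)$ expected time a family of {\em canonical subsets}, with every object in $\Ost(P)$ of them. The objects meeting a query segment are the union of $\Ost(\Lambda)$ canonical subsets and one {\em residual set\/} of size $\Ost(\rho)$. These sets can be found in $\Ost(\Lambda+\rho)$ time.
\end{property}

For rectangles, range trees give $P=\Lambda=1$ and $\rho=0$. For segments we use a form of the standard trade-off between partitions and cuttings~\cite{csw}.

\begin{lemma}\label{segrange}
Segments satisfy Property~\ref{range} with $P=\Lambda=n^{1/5}$ and $\rho=n^{3/5}$. Also, a set of at most $m$ segments can be maintained in $\Ost(m)$ expected amortized time per update, so that a member crossing a query segment, if there is one, can be found in $\Ost(1)$ time.
\end{lemma}

\begin{proof}
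By duality, crossing a query segment is a union of $O(1)$ conjunctions of four conditions. Each condition says that a point determined by the stored segment lies in a halfplane determined by the query. Fix a conjunction, a large constant $r$, and thresholds $z_1\le z_0$. A set of $N$ segments at level $j$ is treated by the first rule that applies.
\begin{itemize}
\item If $N\le z_1$, it is a leaf. A query tests its members directly and adds those it crosses to the residual set.
\item If $j=5$, it is a canonical subset.
\item If $N>z_0$, partition the points for condition $j$ into $O(r)$ parts of size at most $2N/r$, enclosed in triangles of which any line crosses $O(\sqrt r)$~\cite{mat}. Recurse on each part at levels $j$ and $j+1$.
\item Otherwise, dualize these points to lines. Take the vertical decomposition of a sample of $O(r\log r)$ lines, such that every trapezoid is crossed by at most $N/r$ lines~\cite{clarkson}. There are $O(r^2\log^2r)$ trapezoids, and by the zone theorem a line crosses $O(r\log r)$ of them. For each trapezoid, recurse at level $j$ on the lines crossing it, and at level $j+1$ on the lines that satisfy condition $j$ throughout it.
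\end{itemize}
Let $V_j(N)$ bound the number of nodes visited by a query, and $M_j(N)$ the number of nodes containing a given segment. Up to additive constants, for $N>z_0$,
\[
V_j(N)\le O(\sqrt r)V_j(2N/r)+O(r)V_{j+1}(2N/r),\qquad
M_j(N)\le M_j(2N/r)+M_{j+1}(2N/r),
\]
and for $z_1<N\le z_0$,
\[
V_j(N)\le V_j(N/r)+V_{j+1}(N),\qquad
M_j(N)\le O(r\log r)M_j(N/r)+O(r^2\log^2r)M_{j+1}(N).
\]
Thus $V_1(n)=\Ost(\sqrt{n/z_0})$ and $M_1(n)=\Ost(z_0/z_1)$. The residual set has size at most $z_1V_1(n)$. Setting $z_0=n^{3/5}$ and $z_1=n^{2/5}$ proves the first claim.

For the second, set $z_0=m$ and $z_1=1$, and store each set as a linked list. Delete a segment by removing it from its lists, and insert by the logarithmic method.
\end{proof}

We also need the following result, with $b=1$ for rectangles and $b=1/2$ for segments.

\begin{lemma}[{\cite[Lemma 4 of the arXiv version]{cpr}}]\label{block}
The components of a set of $n$ objects can be maintained in $\Ost(n+sn^{1-b})$ amortized time per insertion of a block of $s$ objects, and $\Ost(1)$ amortized time per deletion.
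\end{lemma}

These components are those of an auxiliary multigraph stored in the structure of~\cite{hlt}. We give each component a name. When an edge deletion splits a component, the smaller side gets a new name, and we say that its objects {\em move}. Between two block insertions an object moves $O(\log n)$ times, and all moves can be listed in $\Ot(n)$ total time.

\subsection{Components as polygons}

The outer boundary of a connected set $\gamma$ of $s$ objects has $\Ot(s)$ edges and can be computed in $\Ot(s)$ time~\cite{egs}. Push it outward infinitesimally to get a simple closed curve, the {\em outline\/} of $\gamma$. Cut the outline open at one point and thicken it into a thin simple polygon, the {\em fence\/} of $\gamma$. We always store fences in prepared form, together with a point containment structure for the outline.

Different components have disjoint fences, even when one lies in a hole of the other. A line that meets $\gamma$ meets its fence, and a segment that meets the fence meets $\gamma$. We use the following partial converse repeatedly.

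\begin{quote}
$(*)$ If a segment $\sigma$ meets a component $\gamma$ but not its fence, then the outline of $\gamma$ encloses $\sigma$. In that case $\gamma$ has a higher topmost point than every other component meeting $\sigma$.
\end{quote}
Indeed, any other component meeting $\sigma$ has a point inside the outline and cannot cross it.

Now let $X$ be a set of $O(n)$ objects that undergoes only deletions, with its components maintained by Lemma~\ref{block}. Call a component {\em small\/} if it has at most $S$ objects. For a query segment $\sigma$, let $\lambda(\sigma)$ be the small component with the highest topmost point among those meeting $\sigma$, if there is one.

\begin{lemma}\label{tests}
Suppose that there are at most $q$ deletions from $X$, and that $O(q)$ query segments are {\em registered\/} over time, with $O(S)$ of them registered at once. In total expected time $\Ost(nP+q(\Lambda+\rho+SP))$, we can maintain the fences of the small components and support the following operations on a registered segment $\sigma$, each in $\Ost(\Lambda)$ time:
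\begin{enumerate}
\item[\rm (a)] decide whether $\sigma$ meets a given component of $X$;
\item[\rm (b)] find $\lambda(\sigma)$;
\item[\rm (c)] decide whether a given segment meets the fence of some small component that meets $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Property~\ref{range} to $X$. When $\sigma$ is registered, find its canonical subsets and its residual set. Activate those that are not yet active, with the line through $\sigma$ as their ground. Canonical subsets stay active; the residual set is discarded when $\sigma$ is unregistered.

\paragraph{The data structure.}
An active set $C$ stores the number of its surviving members in each component. It keeps the small components with a positive count in a heap, ordered by topmost point. It also keeps their fences in the structure of Theorem~\ref{search}. This is permitted because every member of $C$ meets the ground. Each of (a), (b), (c) is one operation on each of the sets of $\sigma$.

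\paragraph{Cost.}
There are $I=\Ost(nP+q\rho)$ incidences between objects and active sets in total. Activation costs $\Ost(1)$ per incidence. So does each of the $O(\log n)$ moves of an object, including the insertion of the fence of a newly named small component. So does the moment when an object first belongs to a small component. These costs sum to $\Ost(I)$.

What remains is a deletion from a component that is already small. We recompute the fences of its pieces in $\Ot(S)$ time. We remove the old fence from all sets, and insert the fence of the piece that keeps the name. The component occurs in $\Ost(SP)$ canonical subsets and $O(S)$ residual sets, so this costs $\Ost(SP)$.
\end{proof}

\subsection{Putting it together}

\begin{theorem}\label{rect}
For $1\le S\le\sqrt n$, connectivity among $n$ axis-parallel rectangles can be maintained with $\Ost(n/S)$ expected amortized update time and $\Ost(S)$ query time.
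\end{theorem}

\begin{proof}
Work in phases of $S$ updates. Let $X$ be the surviving rectangles from the start of the phase. Rectangles inserted during the phase are {\em pending}, and we register their sides in Lemma~\ref{tests}. A pending rectangle meets a component exactly when one of its sides does, or when it contains an arbitrarily chosen member of the component. By (a), this can be tested in $\Ost(1)$ time.

\paragraph{The data structure.}
We maintain a graph $H$ on the pending rectangles and the components of $X$. Its {\em firm\/} edges have weight $0$, and join
\begin{enumerate}
\item[(1)] every two intersecting pending rectangles;
\item[(2)] each pending rectangle to every non-small component that it meets;
\item[(3)] each pending rectangle to $\lambda(\sigma)$, for each of its sides $\sigma$.
\end{enumerate}
When a rectangle is inserted, we also join it to every other pending rectangle by a {\em tentative\/} edge of weight $1$. We maintain a minimum spanning forest of $H$~\cite{hlt}.

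A tentative edge $ab$ {\em passes\/} if a side of one of $a,b$ meets the fence of a small component that meets a side of the other. This is tested by (c). After each update, we bring the firm edges up to date and then test all tentative edges of the forest. An edge that fails is deleted for good, and its replacement in the forest is tested in turn. We stop when all tentative forest edges have passed.

\paragraph{Justification.}
Every edge of the resulting forest joins objects that really are connected.

Conversely, let $a,b$ be disjoint pending rectangles that meet a common component $\gamma$ of $X$. We claim that they are joined by a firm path, or that $ab$ passes. If $\gamma$ is not small, use (2). If $\gamma$ is small, it meets a side of $a$ and a side of $b$, because it is connected and lies inside neither rectangle. If one of these two sides meets the fence of $\gamma$, then $ab$ passes. Otherwise $(*)$ shows that $\gamma$ is $\lambda$ of both sides, and (3) gives a firm path.

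A tentative edge belongs to the minimum spanning forest only if no firm path joins its ends. So when $ab$ is deleted, $a$ and $b$ meet no common component. They never will, because components of $X$ only shrink and split. Hence any two pending rectangles that meet a common component are connected in $H$. It follows that $H$ represents connectivity correctly among the pending rectangles and the non-small components.

\paragraph{Queries.}
Replace a query rectangle in $X$ by its component. If that component is small, test it against all pending rectangles, in $\Ost(S)$ time. If one meets it, use that rectangle instead. If none does, it is a component of the whole set, and we answer by comparing names. In the remaining cases, query $H$.

\paragraph{Preprocessing per phase.}
We add the pending rectangles to $X$ as a block, and restart $H$ and Lemma~\ref{tests}. This takes $\Ost(n)$ time. The total cost of Lemma~\ref{tests} during the phase is $\Ost(n+S^2)=\Ost(n)$.

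\paragraph{Updates.}
An insertion needs $O(S+n/S)$ tests for (1) and (2). Edges are removed at a cost charged to their creation. After every update we recompute all edges (3), in $\Ost(S)$ time.

After a deletion from a non-small component, we retest each non-small piece against all pending rectangles. At most $O(n/S)$ splits in a phase produce two non-small parts. So $O(S+n/S)$ pieces are retested per phase, at a total cost of $\Ost(n)$.

Fewer than $S$ tentative edges pass after an update, since they form a forest on the pending rectangles. Each failure is charged to the insertion that created the edge.

\paragraph{Finale.}
The amortized cost per update is $\Ost(n/S+S)=\Ost(n/S)$.
\end{proof}

The same proof applies to convex polygons whose edges have directions from a fixed finite set. Whether two such polygons intersect is decided by $O(1)$ coordinate comparisons, so range trees still apply.

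\section{Arbitrary Segments with $\Ost(n^{3/5})$ Update Time}

For segments, Lemma~\ref{tests} is expensive to restart and each test is expensive to run. We therefore need long phases, but can afford only a few pending segments. The segments in between are handled by a second use of Theorem~\ref{search}, in which they serve as grounds.

\begin{theorem}\label{seg}
For $1\le S\le n^{2/5}$, connectivity among $n$ line segments in the plane can be maintained with $\Ost(n/S)$ expected amortized update time and $\Ost(S)$ query time.
\end{theorem}

\begin{proof}
Let $T=n/S$, and take $P,\Lambda,\rho$ from Lemma~\ref{segrange}. Then
\begin{equation}\label{par}
nP\le T^2,\qquad SP\le T,\qquad S\Lambda\le T,\qquad \rho\le T.
\end{equation}
Work in phases of $\Theta(T)$ updates, divided into {\em windows\/} of $S$ updates. The current segments are of three kinds. The set $X$ contains those present since the start of the phase. The set $Y$ contains those inserted in earlier windows of this phase, so $|Y|=O(T)$. Those inserted in the current window are {\em pending}. Put $W=X\cup Y$.

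\paragraph{The data structure.}
We keep one copy of Lemma~\ref{block} for $X$ and another for $W$. We apply Lemma~\ref{tests} to $X$, registering the pending segments, and we store $Y$ as in the second part of Lemma~\ref{segrange}.

As before, a {\em small\/} component is a component of $X$ with at most $S$ segments. The other components of $X$ are {\em medium\/} if they have at most $T$ segments, and {\em large\/} otherwise. There are $O(T)$ medium and $O(S)$ large components. We keep fences for the medium components too.

A {\em group\/} is a set of small components whose fences meet a common ground. It is stored by Theorem~\ref{search}. We maintain three invariants.
\begin{enumerate}
\item[(G1)] Every small component that meets a segment of $Y$ belongs to a group.
\item[(G2)] All members of a group lie in one component of $W$.
\item[(G3)] Once created, a group changes only by losing members.
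\end{enumerate}

The vertices of $H$ are the pending segments, the segments of $Y$, the groups, the components of $X$, and the components of $W$. Its firm edges are (1)--(3) from the proof of Theorem~\ref{rect}, with each pending segment as its own only side, together with edges joining
\begin{enumerate}
\item[(4)] each pending segment to every segment of $Y$ that it crosses;
\item[(5)] each segment of $Y$, component of $X$, and nonempty group to the component of $W$ containing it.
\end{enumerate}
Tentative edges between pending segments are created and tested as before. In addition, every pending segment $a$ and every group are joined by a tentative edge as soon as both exist. This edge passes if $a$ meets a fence in the group. After each update we test the tentative edges of the minimum spanning forest, exactly as before.

\paragraph{Justification.}
The forest again contains only true connections; for group edges this uses (G2). The earlier argument also shows that pending segments meeting a common component of $X$ are connected in $H$.

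Call a component of $W$ {\em simple\/} if it consists of a single small component. Let a pending segment $a$ meet a non-simple component $\Gamma$ of $W$. We show that $a$ is connected to $\Gamma$ in $H$.

This is immediate if $a$ meets a segment of $Y$ or a non-small component inside $\Gamma$. Otherwise $a$ meets a small component $\gamma\subsetneq\Gamma$. This component must meet a segment of $Y$, so it belongs to a group by (G1). If $a$ meets the fence of $\gamma$, then by (G3) its edge to that group has never failed. If not, then $\gamma=\lambda(a)$ by $(*)$, and (3) and (5) give a path.

Thus $H$ represents connectivity correctly among the pending segments and the non-simple components of $W$.

\paragraph{Queries.}
Proceed as in Theorem~\ref{rect}, with simple components of $W$ in place of small ones. By $(*)$, a pending segment $a$ meets a small component $\gamma$ exactly when it meets the fence of $\gamma$ or $\gamma=\lambda(a)$. The values $\lambda(a)$ are stored, so a query takes $\Ost(S)$ time.

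\paragraph{Preprocessing per phase.}
Adding $Y$ to $X$ as a block costs $\Ost(n+T\sqrt n)=\Ost(T^2)$. By~(\ref{par}), Lemma~\ref{tests} costs $\Ost(T^2)$ over the whole phase. The initial medium fences cost $\Ot(n)$.

\paragraph{Preprocessing per window.}
Adding the pending segments to $W$ as a block costs $\Ost(n+S\sqrt n)=\Ost(n)$. Adding them to the structure for $Y$ costs $\Ost(ST)=\Ost(n)$.

We then discard all groups and {\em regroup\/} all small components, as follows. For each component, query its segments to find a segment $y\in Y$ that meets it, if there is one. The components that chose the same $y$ form a new group, whose ground is the line through $y$. Regrouping takes $\Ost(1)$ time per segment involved. Finally we restart $H$, in $\Ost(n)$ time.

\paragraph{Insertion of a segment $a$.}
Edges (1) and (4) take $O(T)$ direct tests. For (2), we test the large components by operation (a), in $\Ost(S\Lambda)$ time, and we test the fence of each medium component, in $\Ot(T)$ time.

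It remains to find a medium component that meets $a$ although its fence does not. By $(*)$, its outline encloses $a$. It is the innermost medium component with an outline enclosing $a$, since a component cannot reach inside the outline of a component nested within it. We find this single candidate in $\Ot(T)$ time, as the enclosing component with the lowest topmost point, and test it by (a).

\paragraph{Deletion of a segment $z$ from $X$.}
If $z$ was in a medium component, we recompute the fences of the pieces in $\Ot(T)$ time. Fences for medium components that arise from large ones cost $\Ot(n)$ per phase.

We retest every non-small piece of the component of $z$ against all pending segments. There are $O(T+n/S)=O(T)$ such pieces per phase, each costing $\Ost(S\Lambda)$. The total is $\Ost(T^2)$ per phase.

\paragraph{Repairing the groups after deleting $z$ from $W$.}
Let $\Gamma_0$ be the piece of the $W$-component of $z$ that keeps its name. All segments in the other pieces have moved. We do the following.
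\begin{enumerate}
\item If $z$ was in a small component, remove that component from its group.
\item Remove from their groups all small components in pieces other than $\Gamma_0$. Regroup the small components of these pieces into new groups.
\item If $z\in X$, consider the small components into which its old $X$-component has split. Those that lie in $\Gamma_0$ form one new group, with the line through $z$ as ground.
\end{enumerate}
Step 3 is valid because every piece of a connected set with $z$ removed must meet $z$. Every other small component in $\Gamma_0$ is unchanged and stays in its group, if it had one. That group's ground remains usable even if the segment defining it has been deleted. So (G1)--(G3) are restored.

Step 2 and the changes to edges (5) are charged to moves, and cost $\Ost(n)$ per window. Step 3 handles $O(n+S^2)$ components per window.

A window starts with $O(T)$ groups. Step 3 creates one group per deletion, and step 2 creates at most one group per move of a segment of $Y$. Hence there are $O(T\log n)$ groups per window, and $\Ot(ST)=\Ot(n)$ group edges.

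\paragraph{Testing.}
After each update, recomputing the edges (3) costs $\Ost(S\Lambda)$. The forest contains fewer than $S$ tentative edges between pending segments, each tested in $\Ost(\Lambda)$ time. It contains $\Ot(T)$ group edges, each tested in $\Ost(1)$ time. Every edge fails at most once, so failed tests cost $\Ost(S^2\Lambda+ST)=\Ost(n)$ per window.

\paragraph{Finale.}
We spend $\Ost(T^2)$ per phase, $\Ost(n)$ per window, and $\Ost(T+S\Lambda)$ per update. By~(\ref{par}), the amortized update time is $\Ost(T)=\Ost(n/S)$. Taking $S=n^{2/5}$ gives $\Ost(n^{3/5})$.
\end{proof}

\section{Open Problems}

The optimal exponents remain unknown. For rectangles we know of no polynomial lower bound on connectivity between two objects, and subpolynomial update time may be possible. Repeating our construction at further levels would require fences of merged components to be available without reading all of their segments.

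For arbitrary segments, the next target is $\Ost(\sqrt n)$, the cost of one range query with near-linear space. Beyond it lies the $n^{1/3}$ barrier suggested by Hopcroft's problem. It would also be useful to extend Theorem~\ref{search} to curved queries, since our shields rely on the query being straight.

Finally, our structures are randomized and amortized, and the product of their update and query times is about $n$. Can the same update times be achieved deterministically, in the worst case, or with the constant query time of~\cite{ac,ch}?

\begin{thebibliography}{99}\small
\bibitem{ac} P. Afshani and T. M. Chan. Dynamic connectivity for axis-parallel rectangles. {\em Algorithmica} 53, 2009.
\bibitem{am} P. K. Agarwal and J. Matou\v{s}ek. Dynamic half-space range reporting and its applications. {\em Algorithmica} 13, 1995.
\bibitem{agr} N. M. Amato, M. T. Goodrich, and E. A. Ramos. A randomized algorithm for triangulating a simple polygon in linear time. {\em Discrete Comput. Geom.} 26, 2001.
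\bibitem{disks} A. Baumann, H. Kaplan, K. Klost, K. Knorr, W. Mulzer, L. Roditty, and P. Seiferth. Dynamic connectivity in disk graphs. arXiv:2106.14935.
\bibitem{bs} J. L. Bentley and J. B. Saxe. Decomposable searching problems I: static-to-dynamic transformation. {\em J. Algorithms} 1, 1980.
\bibitem{chan06} T. M. Chan. Dynamic subgraph connectivity with geometric applications. {\em SIAM J. Comput.} 36, 2006.
\bibitem{chan10} T. M. Chan. A dynamic data structure for 3-D convex hulls and 2-D nearest neighbor queries. {\em J. ACM} 57, 2010.
\bibitem{ch} T. M. Chan and Z. Huang. Dynamic geometric connectivity in the plane with constant query time. {\em SoCG}, 2024. arXiv:2402.05357.
\bibitem{cpr} T. M. Chan, M. P\v{a}tra\c{s}cu, and L. Roditty. Dynamic connectivity: connecting to networks and geometry. {\em FOCS}, 2008; {\em SIAM J. Comput.} 40, 2011. arXiv:0808.1128.
\bibitem{chazelle} B. Chazelle. Triangulating a simple polygon in linear time. {\em Discrete Comput. Geom.} 6, 1991.
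\bibitem{cg} B. Chazelle and L. J. Guibas. Visibility and intersection problems in plane geometry. {\em Discrete Comput. Geom.} 4, 1989.
\bibitem{csw} B. Chazelle, M. Sharir, and E. Welzl. Quasi-optimal upper bounds for simplex range searching and new zone theorems. {\em Algorithmica} 8, 1992.
\bibitem{clarkson} K. L. Clarkson. New applications of random sampling in computational geometry. {\em Discrete Comput. Geom.} 2, 1987.
\bibitem{egs} H. Edelsbrunner, L. J. Guibas, and M. Sharir. The complexity and construction of many faces in arrangements of lines and of segments. {\em Discrete Comput. Geom.} 5, 1990.
\bibitem{fi} D. Frigioni and G. F. Italiano. Dynamically switching vertices in planar graphs. {\em Algorithmica} 28, 2000.
\bibitem{hs} J. Hershberger and S. Suri. A pedestrian approach to ray shooting: shoot a ray, take a walk. {\em J. Algorithms} 18, 1995.
\bibitem{hlt} J. Holm, K. de Lichtenberg, and M. Thorup. Poly-logarithmic deterministic fully-dynamic algorithms for connectivity, minimum spanning tree, 2-edge, and biconnectivity. {\em J. ACM} 48, 2001.
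\bibitem{squares} I. van der Hoog, A. Nusser, E. Rotenberg, and F. Staals. Fully-adaptive dynamic connectivity of square intersection graphs. arXiv:2406.20065.
\bibitem{jinxu} C. Jin and Y. Xu. Tight dynamic problem lower bounds from generalized BMM and OMv. {\em STOC}, 2022. arXiv:2202.11250.
\bibitem{mat} J. Matou\v{s}ek. Efficient partition trees. {\em Discrete Comput. Geom.} 8, 1992.
\end{thebibliography}

\end{document}
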